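# A short proof of the vertex operator realization of the full toroidal Lie algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Billig showed that the full toroidal Lie algebra, including its energy-momentum field, acts on a tensor product of affine, hyperbolic lattice and twisted Heisenberg–Virasoro vertex algebras. We give a short self-contained proof, valid for all values of the two cocycle parameters. We replace Fourier polynomials in the space variables by ordinary polynomials. The Lie algebra is then graded in degrees $\ge -1$, and every relation follows from those in degrees $-1$ and $0$. The only commutators computed are those with a single oscillator and those between quadratic free fields.

## 1. Introduction

### Known results

The full toroidal Lie algebra $\mathfrak g(\mu,\nu)$ consists of a multiloop algebra on an $(N+1)$-torus, the centre of its universal central extension, and all vector fields on the torus. The subalgebra $\mathfrak g^*$ that omits the vector fields in the time direction was represented by vertex operators in [EM, L1, BB, BBS], following [MRY]. Larsson [L1] also wrote operators for the time direction, and showed by direct calculation that they close on a larger abelian extension. His later simplified treatment [L2] of a related construction also computes the operator product of two general vector fields.

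The main theorem of Billig's paper [B1, Theorem 4.2 and Corollary 4.3] says that $\mathfrak g(1/c,0)$ acts by explicit vertex operators on
$$V_{\hat{\mathfrak a}}(c)\otimes V^+_{Hyp}\otimes V_{\widehat{sl}_N}(0)\otimes V_{HVir}$$
and on its modules, provided that $c_{LI}=N/2$ and the total central charge is $12$. It is stated in full as Theorem 2 below. I know of two proofs.

- The proof in [B1] takes the relations of $\mathfrak g^*$ from [BBS]. It obtains the others by a long computation of $n$-th products with the general energy-momentum field.
- The proof in [B2] covers all $(\mu,\nu)$. It derives the formulas from a structural analysis of a simple quotient of the enveloping vertex algebra of $\mathfrak g(\mu,\nu)$, and then passes to the larger tensor product. See [B3, Theorem 4.1] for a compact statement when $\nu=0$.

For $\mu=\nu=0$, the construction is extended to other varieties in [B4].

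### What is new

The formulas and the theorem are Billig's. The contribution here is the proof. It gives the general two-parameter form and uses no earlier result on representations of toroidal algebras.

The relations to be proved are differential identities with constant coefficients, so they can be tested on polynomials in the space variables $x_1,\dots,x_N$. We grade by degree in these variables.

- Degree $-1$ acts by single oscillators.
- Degree $0$ is a Virasoro-affine algebra. Its relations amount to adding central charges, which explains the constants $N/2$ and $12$.
- In positive degree no computation is needed, because an operator of positive degree that commutes with those oscillators is zero.

In particular, we never compute the commutator of two general energy-momentum fields, or even of two general spatial vector fields. The whole argument is in Section 3. Its only outside input is Wick's theorem for quadratic fields.

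The induction adapts the classical transitivity argument for graded Lie algebras of vector fields [GS, T]. Determining an anomaly from its restriction to a small subalgebra is also the idea of the cohomological construction of Wakimoto modules by Feigin and Frenkel (see [F]), although no cohomology is needed here. The Taylor formula (5) is that of [MSV, B4].

## 2. Definitions and statement

Fix $N\ge1$ and $\mu,\nu,c\in\mathbb C$. Fix a complex Lie algebra $\mathfrak a$ with an invariant symmetric form $(\cdot|\cdot)$. The indices $a,b,p,q,s$ run over $1,\dots,N$, and $i,j$ run over $0,\dots,N$. We abbreviate $\epsilon=\delta_{n+m,0}$.

A *field* is an operator series $X(z)$ that sends each vector to a Laurent series. We write $X_+$ and $X_-$ for its parts with nonnegative and negative powers of $z$, and put ${:}XY{:}=X_+Y+YX_-$. A prime denotes $d/dz$, and $\operatorname{Res}$ denotes the coefficient of $z^{-1}$.

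### The Lie algebra

Let $A$ be one of the two rings
$$A_{\rm tor}=\operatorname{span}\{e^{r\cdot x}: r\in\mathbb Z^N\},\qquad A_{\rm pol}=\mathbb C[x_1,\dots,x_N].$$
Put $R=A[t,t^{-1}]$, with derivations $\partial_a=\partial/\partial x_a$ and $\partial_0=t\,\partial/\partial t$. Set
$$df=\sum_i(\partial_if)k_i,\qquad \mathcal K=\Big(\bigoplus_iRk_i\Big)\Big/dR,\qquad \mathfrak g=(R\otimes\mathfrak a)\oplus\mathcal K\oplus\bigoplus_iRd_i .$$
The space $\mathcal K$ commutes with $(R\otimes\mathfrak a)\oplus\mathcal K$. For $f,h\in R$ and $g,g_1,g_2\in\mathfrak a$, the other brackets are
$$\begin{aligned}
[fg_1,hg_2]&=fh[g_1,g_2]+(g_1|g_2)\,h\,df,\\
[fd_i,hg]&=f(\partial_ih)g,\\
[fd_i,hk_j]&=f(\partial_ih)k_j+\delta_{ij}\,h\,df,\\
[fd_i,hd_j]&=f(\partial_ih)d_j-h(\partial_jf)d_i+\mu(\partial_jf)\,d(\partial_ih)+\nu(\partial_if)\,d(\partial_jh).
\end{aligned}\tag{1}$$
For $A=A_{\rm tor}$, with $t_0=t$ and $t_a=e^{x_a}$, this is the full toroidal Lie algebra $\mathfrak g(\mu,\nu)$.

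The Jacobi identity holds for both rings for the same reason. When $\mu=\nu=0$, (1) is the semidirect product of the vector fields with the usual central extension of $R\otimes\mathfrak a$. The terms in $\mu$ and $\nu$ are a pullback of the cocycle in the first line of (1), taken for $gl_{N+1}$ with the form $-\mu\operatorname{tr}XY-\nu\operatorname{tr}X\operatorname{tr}Y$. The pullback is along the homomorphism $fd_i\mapsto fd_i+\sum_j(\partial_jf)e_{ji}$, where the $e_{ji}$ are matrix units.

Following Billig, we replace $fd_a$ and $fd_0$ by
$$\tilde d_a(f)=fd_a-\nu(\partial_af)k_0,\qquad \tilde d_0(f)=-fd_0+(\mu+\nu)\big(\partial_0f+\tfrac12f\big)k_0. \tag{2}$$

### Virasoro-affine modules

A system of elements $g(n)$ (linear in $g\in\mathfrak a$), $E_{pa}(n)$, $L(n)$, with $n\in\mathbb Z$, has *type* $(\kappa_0;\kappa_1,\kappa_2,\kappa_3,\kappa_4)$ if
$$\begin{aligned}
[g_1(n),g_2(m)]&=[g_1,g_2](n+m)+n\epsilon\,\kappa_0(g_1|g_2),\\
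[E_{pa}(n),g(m)]&=0,\qquad [L(n),g(m)]=-m\,g(n+m),\\
[E_{pa}(n),E_{qb}(m)]&=\delta_{aq}E_{pb}(n+m)-\delta_{pb}E_{qa}(n+m)+n\epsilon(\kappa_1\delta_{aq}\delta_{pb}+\kappa_2\delta_{pa}\delta_{qb}),\\
[L(n),E_{pa}(m)]&=-mE_{pa}(n+m)-(n^2+n)\epsilon\,\kappa_3\delta_{pa},\\
[L(n),L(m)]&=(n-m)L(n+m)+\tfrac1{12}(n^3-n)\epsilon\,\kappa_4 .
\end{aligned}\tag{3}$$
When two commuting systems are added, their types add.

Let $F$ be any vector space carrying operators of type
$$\big(c;\ 1-\mu c,\ -\nu c,\ \tfrac12-\nu c,\ 12(\mu+\nu)c-2N\big). \tag{4}$$
We assume that $g(z)=\sum g(n)z^{-n-1}$, $E_{pa}(z)=\sum E_{pa}(n)z^{-n-1}$ and $L(z)=\sum L(n)z^{-n-2}$ are fields.

### The Fock space

Let $S$ be the polynomial ring in the variables $u_a(-n)$ and $v_a(-n)$, $n>0$, and put
$$M=A\otimes S\otimes F.$$
These variables act on $M$ by multiplication. The remaining oscillators are
$$u_a(n)=n\frac{\partial}{\partial v_a(-n)},\quad v_a(n)=n\frac{\partial}{\partial u_a(-n)}\quad(n>0),\qquad u_a(0)=0,\quad v_a(0)=\partial_a .$$
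Put $u_a(z)=\sum u_a(n)z^{-n-1}$, $v_a(z)=\sum v_a(n)z^{-n-1}$, and
$$L^\circ(z)=\sum_s{:}u_s(z)v_s(z){:}=\sum_nL^\circ(n)z^{-n-2},\qquad \omega(z)=L^\circ(z)+L(z).$$

Let $y_a(z)=\sum_{n\ne0}u_a(-n)z^n/n$. For $h\in A$, define $h(z)=h(x+y(z))$ by Taylor's formula. In multi-index notation,
$$h(z)=\sum_{\alpha,\beta}\frac{y_+(z)^\alpha\,y_-(z)^\beta}{\alpha!\,\beta!}\,\partial^{\alpha+\beta}h, \tag{5}$$
where $\partial^{\alpha+\beta}h$ acts on $A$ by multiplication. On a given vector only finitely many $\beta$ contribute, and $y_+^\alpha$ is divisible by $z^{|\alpha|}$. So $h(z)$ is a field. Extend the notation to $R$ by $(t^nh)(z)=z^nh(z)$.

We have $y_a'=u_a$, and $[v_a(n),y_b(z)]=\delta_{ab}z^n$ for $n\neq0$, while $v_a(0)=\partial_a$. Hence, for all $f\in R$ and $n\in\mathbb Z$,
$$[v_a(n),f(z)]=z^n(\partial_af)(z),\qquad f'(z)=z^{-1}(\partial_0f)(z)+\sum_au_a(z)(\partial_af)(z). \tag{6}$$

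### The representation

Define a linear map $\rho:\mathfrak g\to\operatorname{End}M$ as follows. Under $\operatorname{Res}$, each symbol stands for its field.
$$\begin{aligned}
\rho(fg)&=\operatorname{Res}\,gf,\qquad \rho(fk_0)=c\operatorname{Res}\,z^{-1}f,\qquad \rho(fk_a)=c\operatorname{Res}\,u_af,\\
\rho(\tilde d_a(f))&=\operatorname{Res}\Big({:}v_af{:}+\sum_pE_{pa}\,\partial_pf\Big),\\
\rho(\tilde d_0(f))&=\operatorname{Res}\,z\Big({:}\omega f{:}+\sum_{p,s}u_sE_{ps}\,\partial_pf+(\mu c-1)\sum_pu_p'\,\partial_pf\Big).
\end{aligned}\tag{7}$$
The products without colons are products of commuting fields. By (6), $\rho(df)=c\operatorname{Res}f'=0$, so $\rho$ is well defined.

**Theorem 1.** *For both choices of $A$, and every $F$ of type (4), the map $\rho$ is a representation of $\mathfrak g$ on $M$.*

## 3. Proof of Theorem 1

We must show that the skew-symmetric map
$$B(\xi,\eta)=[\rho(\xi),\rho(\eta)]-\rho([\xi,\eta])$$
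vanishes. In Steps 1–3 we take $A=A_{\rm pol}$.

Grade $\mathfrak g$ and $M$ by
$$\deg x_a=\deg k_a=\deg u_a(-n)=1,\qquad \deg d_a=\deg v_a(-n)=-1,$$
with $t$, $k_0$, $d_0$, $\mathfrak a$ and $F$ in degree $0$. The brackets (1) are homogeneous, so $\mathfrak g=\bigoplus_{l\ge-1}\mathfrak g_l$ is a graded Lie algebra. Every operator $u_a(n)$ has degree $1$ and every $v_a(n)$ has degree $-1$. By (5) and (7), $\rho$ therefore sends $\mathfrak g_l$ to operators of degree $l$.

### Step 1. $B(\mathfrak g_{-1},\mathfrak g)=0$

The space $\mathfrak g_{-1}$ is spanned by the elements $P=t^nd_a$, and $\rho(P)=v_a(n)$. Write $Pf=t^n\partial_af$. From (1) and (2),
$$[P,fg]=(Pf)g,\qquad [P,fk_j]=(Pf)k_j+n\delta_{aj}t^nfk_0,\qquad [P,\tilde d_b(f)]=\tilde d_b(Pf), \tag{8}$$
$$[P,\tilde d_0(f)]=\tilde d_0(Pf)+n\,\tilde d_a(t^nf)+\mu\, n(n-1)(Pf)k_0. \tag{9}$$
To see (9), note that $t^nd(\partial_af)=-n(Pf)k_0$ in $\mathcal K$, so that
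$$[P,-fd_0]=-(Pf)d_0+nt^nfd_a+\mu n^2(Pf)k_0.$$
Then use $P\partial_0f=(\partial_0-n)Pf$.

On the operator side, $v_a(n)$ commutes with $v_b(z)$ and with the fields of $F$, and
$$[v_a(n),f(z)]=(Pf)(z),\quad [v_a(n),u_b(z)]=\delta_{ab}\,nz^{n-1},\quad [v_a(n),\omega(z)]=nz^{n-1}v_a(z).$$
The first two formulas show at once that $\rho$ respects (8). For (9) we also need
$$[v_a(n),{:}\omega f{:}]={:}\omega\,(Pf){:}+n\,{:}(z^{n-1}v_a)f{:}\,,\qquad {:}(z^{n-1}v_a)f{:}=z^{n-1}{:}v_af{:}+(n-1)z^{n-2}\partial_af .$$
The second identity holds because its left side places $v_a(l)$ to the left of $f$ for $l\le n-2$, instead of for $l\le-1$. The dividing point moves by $n-1$ places, counted with sign. Each place contributes $z^{n-1}[v_a(l)z^{-l-1},f]=z^{n-2}\partial_af$.

Applying $[v_a(n),\,\cdot\,]$ to the last line of (7) now gives
$$\rho(\tilde d_0(Pf))+n\operatorname{Res}z^n\Big({:}v_af{:}+\sum_pE_{pa}\partial_pf\Big)+\big(1+(\mu c-1)\big)\,n(n-1)\operatorname{Res}z^{n-1}\partial_af .$$
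This is $\rho$ applied to the right side of (9).

### Step 2. $B(\mathfrak g_0,\mathfrak g_0)=0$

In $\mathcal K$ we have $t^nk_0=0$ for $n\ne0$. So $\mathfrak g_0$ is spanned by the central element $k_0$ and the elements
$$t^ng,\qquad \tilde d_a(t^nx_p)=t^nx_pd_a-\nu\delta_{pa}\delta_{n0}k_0,\qquad \tilde d_0(t^n)=-t^nd_0+\tfrac12(\mu+\nu)\delta_{n0}k_0. \tag{10}$$
Since $t^nd(t^m)=-n\epsilon k_0$, formula (1) gives
$$\begin{aligned}
[t^nx_pd_a,t^mx_qd_b]&=t^{n+m}(\delta_{aq}x_pd_b-\delta_{pb}x_qd_a)-n\epsilon(\mu\delta_{aq}\delta_{pb}+\nu\delta_{pa}\delta_{qb})k_0,\\
[-t^nd_0,t^mx_pd_a]&=-mt^{n+m}x_pd_a+\nu n^2\epsilon\,\delta_{pa}k_0,\\
[t^nd_0,t^md_0]&=(m-n)t^{n+m}d_0+(\mu+\nu)n^3\epsilon\,k_0 .
\end{aligned}$$
The shifts in (10) turn $n^2$ into $n^2+n$ and $n^3$ into $n^3-n$. The brackets with $t^mg$ are immediate from (1). Thus the elements (10), in the roles of $g(n)$, $E_{pa}(n)$, $L(n)$, satisfy (3) with type
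$$k_0\cdot\big(1;\,-\mu,\,-\nu,\,-\nu,\,12(\mu+\nu)\big). \tag{11}$$

Put $J_{pa}(z)={:}v_a(z)x_p(z){:}=\sum J_{pa}(n)z^{-n-1}$. By (7), $\rho(k_0)=c$, and $\rho$ sends the elements (10) to
$$g(n),\qquad J_{pa}(n)+E_{pa}(n),\qquad L^\circ(n)+L(n). \tag{12}$$

The fields $v_a(z)$ and $x_p(z)=x_p+y_p(z)$ form a $\beta\gamma$-system, and $u_p=x_p'$. Their only nonzero contractions are
$$[v_a(z)_-,x_p(w)]=\frac{\delta_{ap}}{z-w},\qquad [x_p(z)_-,v_a(w)]=-\frac{\delta_{ap}}{z-w}.$$
Wick's theorem [K, §3.3] says that a product of two normally ordered monomials in such fields is the sum over all sets of contractions between the two monomials. It gives the standard expansions
$$\begin{aligned}
J_{pa}(z)J_{qb}(w)&\sim-\frac{\delta_{aq}\delta_{pb}}{(z-w)^2}+\frac{\delta_{aq}J_{pb}(w)-\delta_{pb}J_{qa}(w)}{z-w},\\
L^\circ(z)J_{pa}(w)&\sim\frac{\delta_{pa}}{(z-w)^3}+\frac{J_{pa}(w)}{(z-w)^2}+\frac{J_{pa}'(w)}{z-w},\\
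L^\circ(z)L^\circ(w)&\sim\frac{N}{(z-w)^4}+\frac{2L^\circ(w)}{(z-w)^2}+\frac{(L^\circ)'(w)}{z-w}.
\end{aligned}$$
In each line the first term is the double contraction. In modes, these expansions say that the system $0$, $J_{pa}(n)$, $L^\circ(n)$ has type
$$\big(0;\,-1,\,0,\,-\tfrac12,\,2N\big). \tag{13}$$
The type of (12) is the sum of (4) and (13), which is (11) with $k_0=c$. So $\rho$ is a homomorphism on $\mathfrak g_0$.

### Step 3. All remaining degrees

**Lemma.** *A homogeneous operator $X$ on $M$ of positive degree that commutes with all $v_a(n)$ is zero.*

*Proof.* Let $M^+=\mathbb C[x_a,u_a(-n)]\otimes F$. This subspace lies in degrees $\ge0$. The operators $v_a(n)$ with $n\ge0$ preserve it and lower the degree.

Let $\psi\in M^+$ be homogeneous. We show that $X\psi=0$ by induction on $\deg\psi$. For $n\ge0$, the inductive hypothesis gives $v_a(n)X\psi=Xv_a(n)\psi=0$. Up to nonzero factors, these $v_a(n)$ are the partial derivatives in all the variables $x_a$ and $u_a(-n)$. So $X\psi$ lies in $\mathbb C[v_a(-n)]\otimes F$, where all degrees are $\le0$. But $X\psi$ has positive degree, so $X\psi=0$.

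Finally, $M$ is generated from $M^+$ by the $v_a(-n)$, which commute with $X$. Hence $X=0$. ∎

We now prove that $B(\xi,\eta)=0$ for homogeneous $\xi,\eta$, by induction on $l=\deg\xi+\deg\eta$.

If $l\le0$, then one of the two has degree $-1$ or both have degree $0$. So Step 1 or Step 2 applies.

Let $l>0$ and $P=t^nd_a$. Step 1 and the Jacobi identity give
$$[v_a(n),B(\xi,\eta)]=B([P,\xi],\eta)+B(\xi,[P,\eta]).$$
The right side vanishes by induction. The operator $B(\xi,\eta)$ has degree $l>0$, so it is zero by the Lemma. This proves the theorem for $A_{\rm pol}$.

### Step 4. From polynomials to the torus

Call a *family* any of the maps $A\to\mathfrak g$ that send $h$ to
$$t^nhg,\qquad t^nhk_i,\qquad\text{or}\qquad\tilde d_i(t^nh),$$
with $n$, $g$, $i$ fixed. Families are defined for both rings, and their images span $\mathfrak g$. Let $\Phi,\Psi$ be families and let $\psi\in S\otimes F$.

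By (1) and (2), $[\Phi(h_1),\Psi(h_2)]$ is a finite linear combination of families evaluated at products $\partial^\alpha h_1\,\partial^\beta h_2$. The formula is the same for both rings.

Similarly, $\rho(\Phi(h_1))(h_2\otimes\psi)$ is a finite sum $\sum\partial^\alpha h_1\,\partial^\beta h_2\otimes\psi_{\alpha\beta}$, with the $\psi_{\alpha\beta}$ independent of $A$, $h_1$ and $h_2$. Indeed, in (5) and (7) the factor $A$ is acted on only by $v_a(0)=\partial_a$ and by multiplication by derivatives of $h_1$. The sums over modes truncate at places that depend only on $\Phi$ and $\psi$.

It follows that
$$B(\Phi(h_1),\Psi(h_2))(h_3\otimes\psi)=\sum_{\alpha,\beta,\gamma}\partial^\alpha h_1\,\partial^\beta h_2\,\partial^\gamma h_3\otimes\psi_{\alpha\beta\gamma}. \tag{14}$$
The sum is finite, and the vectors $\psi_{\alpha\beta\gamma}\in S\otimes F$ do not depend on $A$ or on $h_1,h_2,h_3$.

For polynomials, the left side of (14) is zero by Step 3. Take $h_1=x^\alpha$, $h_2=x^\beta$, $h_3=x^\gamma$ and set $x=0$. This gives $\alpha!\,\beta!\,\gamma!\,\psi_{\alpha\beta\gamma}=0$. So (14) vanishes for $A_{\rm tor}$ as well, and Theorem 1 is proved. ∎

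## 4. The theorem in its original form

Take $A=A_{\rm tor}$, and write $e^{\mathbf{ru}}$ for the vector $e^{r\cdot x}\otimes1$ of $A\otimes S$. Then $A\otimes S$ is the space of the hyperbolic lattice vertex algebra $V^+_{Hyp}$, and $L^\circ(z)$ is its Virasoro field. For $h=e^{r\cdot x}$, formula (5) reads
$$h(z)=e^{r\cdot y_+(z)}\,e^{r\cdot y_-(z)}\,e^{r\cdot x}.$$
This is the definition of the lattice vertex operator $Y(e^{\mathbf{ru}},z)$ on $V^+_{Hyp}$.

Let $\mathfrak a$ be finite-dimensional and simple, with its normalized form and dual Coxeter number $h^\vee$. Let $V_{HVir}$ be the universal vertex operator algebra generated by a Virasoro field $\ell(z)$ of central charge $c_L$ and a current $I(z)$, with
$$[I(n),I(m)]=0,\qquad[\ell(n),I(m)]=-mI(n+m)-(n^2+n)\epsilon\,c_{LI}.$$
Put
$$V_{tor}=V_{\hat{\mathfrak a}}(c)\otimes V^+_{Hyp}\otimes V_{\widehat{sl}_N}(0)\otimes V_{HVir},$$
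and let $\omega$ be the sum of the Virasoro elements of the four factors. Set $E_{pa}(n)=\bar e_{pa}(n)+\delta_{pa}I(n)/N$, where $\bar e_{pa}\in sl_N$ is the traceless part of the matrix unit $e_{pa}$.

**Theorem 2** (Billig [B1, Theorem 4.2 and Corollary 4.3]). *Suppose that $c\ne0,-h^\vee$, that $c_{LI}=N/2$, and that*
$$\frac{c\dim\mathfrak a}{c+h^\vee}+2N+c_L=12 .$$
*Then $V_{tor}$, and every $V_{tor}$-module, is a $\mathfrak g(1/c,0)$-module under*
$$\begin{aligned}
\sum_nt_0^n\mathbf t^{\mathbf r}k_0\,z^{-n}&\mapsto c\,Y(e^{\mathbf{ru}},z),\\
\sum_nt_0^n\mathbf t^{\mathbf r}k_a\,z^{-n-1}&\mapsto c\,Y(u_a(-1)e^{\mathbf{ru}},z),\\
\sum_nt_0^n\mathbf t^{\mathbf r}g\,z^{-n-1}&\mapsto Y(g(-1)e^{\mathbf{ru}},z),\\
\sum_nt_0^n\mathbf t^{\mathbf r}d_a\,z^{-n-1}&\mapsto Y\Big(v_a(-1)e^{\mathbf{ru}}+\sum_pr_pE_{pa}(-1)e^{\mathbf{ru}},z\Big),\\
\sum_nt_0^n\mathbf t^{\mathbf r}\Big({-d_0}+\frac{n+\frac12}{c}k_0\Big)z^{-n-2}&\mapsto Y\Big(\omega_{(-1)}e^{\mathbf{ru}}+\sum_{p,s}r_pu_s(-1)E_{ps}(-1)e^{\mathbf{ru}},z\Big).
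\end{aligned}\tag{15}$$

*Proof.* Take $F=V_{\hat{\mathfrak a}}(c)\otimes V_{\widehat{sl}_N}(0)\otimes V_{HVir}$, and let $L(z)$ be its total Virasoro field. The Virasoro field of an affine factor is the Sugawara field. At a noncritical level $k$ it has central charge $k\dim\mathfrak a/(k+h^\vee)$ and satisfies $[L(n),g(m)]=-mg(n+m)$ [K, §5.7]. In particular, the $sl_N$ factor has central charge $0$. So $F$ has type
$$\Big(c;\ 0,\ 0,\ \frac{c_{LI}}N,\ \frac{c\dim\mathfrak a}{c+h^\vee}+c_L\Big)=\big(c;\,0,\,0,\,\tfrac12,\,12-2N\big).$$
This is (4) for $\mu=1/c$ and $\nu=0$. Since $Y(\phi_{(-1)}\chi,z)={:}Y(\phi,z)Y(\chi,z){:}$, the formulas (7) are exactly (15). Theorem 1 now gives the assertion for $V_{tor}$.

The passage to a module $W$ is the usual preservation of identities. We include the argument, which uses an idea from [B1, Lemma 5.4]. Let $D$ be the translation operator of $V_{tor}$. Since $De^{\mathbf{ru}}=\sum_pr_pu_p(-1)e^{\mathbf{ru}}$, the formulas (15) define a linear map $\rho_W:\mathfrak g\to\operatorname{End}W$. Define $B_W$ from $\rho_W$ as in Section 3.

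Let $\xi$ be a coefficient of one of the series on the left of (15), and let $\eta(z)$ be any of those series. The structure constants in (1) are polynomial in the exponent of $t_0$. So $[\xi,\eta(z)]$ is a finite combination of such series and their derivatives, with coefficients in $\mathbb C[z^{\pm1}]$. In every module we have
$$Y_W(\chi,z)'=Y_W(D\chi,z),\qquad[\phi_{(m)},Y_W(\chi,z)]=\sum_{l\ge0}\binom mlz^{m-l}\,Y_W(\phi_{(l)}\chi,z).$$
Therefore
$$B_W(\xi,\eta(z))=\sum_lz^l\,Y_W(\chi_l,z),$$
a finite sum with vectors $\chi_l\in V_{tor}$ that do not depend on $W$.

For $W=V_{tor}$ this sum is zero. The operator $z(d/dz-\operatorname{ad}D)$ multiplies its $l$-th term by $l$, so each term vanishes separately. Hence every $\chi_l$ is zero, and $B_W=0$ for all $W$. ∎
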